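\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qf}{\mathsf{Q}}
\newcommand{\Dm}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Positive Patterson extensions of Gauss-Kronrod quadrature rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, for every $n$, the $(2n+1)$-point Gauss-Kronrod rule for the Legendre weight has a unique extension with $4n+3$ nodes that is exact to degree $6n+5$. The new nodes lie in $(-1,1)$ and interlace with the old ones, and all weights are positive. This settles the existence problem for the first Patterson extension. We also prove that the polynomials defining Patterson's rules with $3,7,15,31,\dots$ nodes exist and are unique at every level, and that they are irreducible over the rationals.
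\end{abstract}

\section{Introduction}
A quadrature rule
\[\int_{-1}^1f(x)\,dx\approx\sum_{i=1}^{\nu}w_if(x_i)\]
is exact to degree $d$ if equality holds for all polynomials of degree at most $d$. It is positive if its nodes lie in $(-1,1)$ and its weights are positive. Let $p$ be a polynomial of degree $\nu$ that vanishes at the nodes. The Kronrod extension of the rule is obtained by adding the zeros of a polynomial $E$ of degree $\nu+1$ such that
\begin{equation}\label{orth}
\int_{-1}^1p(x)E(x)x^j\,dx=0,\qquad j=0,1,\dots,\nu .
\end{equation}
When $pE$ has simple zeros, \eqref{orth} is equivalent to exactness of the interpolatory rule on these zeros to degree $3\nu+1$. Since $p$ changes sign, the theory of orthogonal polynomials guarantees neither that $E$ exists nor that its zeros are real.

Kronrod \cite{Kronrod} introduced this construction for the Gauss rule, where $p$ is the Legendre polynomial $P_n$. In that case $E$ had been considered by Stieltjes in 1894. Szeg\H{o} \cite{Szego1935} proved that its zeros lie in $(-1,1)$ and strictly interlace with those of $P_n$, and Monegato \cite{Monegato1978} proved that the resulting Gauss-Kronrod rule is positive. These properties depend on the weight function: Peherstorfer and Petras \cite{PP} showed that they fail for $(1-x^2)^{\lambda-1/2}$ when $\lambda>3$ and $n$ is large.

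In 1968, Patterson \cite{Patterson} iterated the construction and computed nested positive rules with $3,7,15,\dots,127$ nodes. The analogous rules with $10$, $21$, $43$ and $87$ nodes are used in QUADPACK \cite{Quadpack}. Repeated extension is known to be possible for Chebyshev weights (Monegato \cite{Monegato1976}) and for weights of Bernstein-Szeg\H{o} type (Peherstorfer \cite{Peh1990}), where the polynomials are explicit. For the Legendre weight we know of no general result beyond the first step; see the survey \cite{Notaris}. The second step is called the first Patterson extension. It was studied numerically by Rabinowitz, Elhay and Kautsky \cite{REK}, and the following question has remained open.

\begin{problem}\label{prob}
Is it true for every $n$ that the $(2n+1)$-point Gauss-Kronrod rule for the Legendre weight has a positive Kronrod extension with interlacing nodes?
\end{problem}

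We answer this question affirmatively in \S\ref{sec3}. As in \cite{Szego1935} and \cite{Peh1995}, we work with functions of the second kind. The new ingredient is an identity which shows that the old nodes, together with the zeros of their function of the second kind, carry a positive rule of the required degree for Lebesgue measure plus a small measure outside $[-1,1]$. We then remove this measure continuously. In \S\ref{sec4} we show that \eqref{orth} is uniquely solvable at every level of Patterson's sequence. We do not prove that the nodes are real at all higher levels.

\section{Preliminaries}\label{sec2}
We collect some estimates for Legendre functions. Until Theorem \ref{main} we assume that $n\ge4$, and we put
\[N=n+1,\qquad \nu=2n+1,\qquad L=\ell^2=n(n+1)\ge20,\]
so that $2<\nu/\ell<2.0125$. Points $t\ge1$ and $0\le x\le1$ are described by
\[t=\cosh s,\quad X=u^2=L(t^2-1),\qquad x=\cos\theta,\quad V=V(x)=L(1-x^2),\]
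where $s,u\ge0$ and $0\le\theta=\theta(x)\le\pi/2$. An even function of $z$ is regarded as a function of $X=L(z^2-1)$, so that $z=x$ corresponds to $X=-V$. We write $\Dm=\mathbb{C}\setminus\{t\in\mathbb{R}:|t|\ge1\}$ and take boundary values on the cuts from above. All decimal bounds below come from explicit expressions that do not involve $n$, rounded in the safe direction.

Let $P=P_n$ and $Q(z)=\frac12\int_{-1}^1P(x)(z-x)^{-1}dx$. The Legendre function of the second kind on $(-1,1)$, denoted by $\Qf$, is analytic in $\Dm$, and $\Qf=Q\pm\frac{i\pi}2P$ for $\pm\im z>0$. We have
\begin{align}
1+\frac X4+\frac{7X^2}{640}&\le P(t)\le e^{X/4},\label{Pt}\\
1-\frac V4&\le P(x)\le e^{-V/4},\qquad V\le1.1.\label{Px}
\end{align}
The upper bounds follow from the factorization of $P$ and $P'(1)=L/2$. In Clausen's formula $P(t)^2=\sum_j\binom{n+j}{2j}\binom{2j}j^2(X/4L)^j$, the coefficient of each power of $X$ is nondecreasing in $n$, and the case $n=4$ gives the lower bound in \eqref{Pt}. The lower bound in \eqref{Px} follows from the series $P(x)={}_2F_1(-\frac n2,\frac{n+1}2;1;V/L)$, whose quadratic term is positive and exceeds the sum of the moduli of the later terms.

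Put $r_0=Q/P$ and $S_0=\Qf/P$. The Wronskian relation gives
\begin{equation}\label{dr}
\frac{dr_0}{dX}=-\frac1{2XtP^2},\qquad \frac{dS_0}{dV}=-\frac1{2VxP^2}.
\end{equation}
At the point $1$, both $2r_0+\log X$ and $2S_0+\log V$ tend to $\log c$, where $c=4L\exp(-2\sum_{j=1}^n1/j)$. This number increases with $n$, so $1.24<c<1.261$. Integrating \eqref{dr} from $0$ or from $\infty$, and using \eqref{Pt} and \eqref{Px}, we find
\begin{gather}
\tfrac12\log\frac{1.24}X\le r_0\le\tfrac12\log\frac{1.261}X+0.2625X,\qquad
0<r_0\le\tfrac12\log\Big(1+\frac2X\Big),\label{r0}\\
\tfrac12\log\frac{1.24}V-\int_0^V\Big(\frac{(1-y/20)^{-1/2}}{(1-y/4)^2}-1\Big)\frac{dy}{2y}\le S_0\le\tfrac12\log\frac{1.261}V-\frac V4,\label{S0}
\end{gather}
where $V\le1.1$ in \eqref{S0}.

The functions $\sqrt{\sinh s}\,P$ and $\sqrt{\sinh s}\,Q$ solve $f''=\frac14(\nu^2-\sinh^{-2}s)f$. Compare their logarithmic derivatives, by Sturm's method, with those of $\sqrt s\,I_0(\nu s/2)$ and $\sqrt s\,K_0(\nu s/2)$. This gives $PQ\sinh s\le sI_0(\nu s/2)K_0(\nu s/2)$. Since $\max_{y>0}yI_0(y)K_0(y)=0.533\ldots$, we obtain
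\begin{equation}\label{PQ}
uP(t)Q(t)\le0.54 .
\end{equation}

For $z=(\zeta+\zeta^{-1})/2$ and $|\zeta|<1$, Euler's integral reads
\[Q(z)=\zeta^{n+1}\int_0^1y^n(1-y)^{-1/2}(1-y\zeta^2)^{-1/2}dy,\]
so $Q$ has no zeros off $[-1,1]$. On $(-1,1)$ write $W=\Qf+\frac{i\pi}2P=|W|e^{i\Theta_0}$, where $\Theta_0\to0$ as $\theta\to0$. The inequalities $|1-ye^{2i\theta}|\ge2\sqrt y\sin\theta$ and $\Gamma(n+\frac54)^2>(n+\frac12)\Gamma(n+\frac34)^2$ give the known bounds (cf. \cite{Durand})
\begin{equation}\label{W}
|W|^2\le\frac{\pi}{\nu\sin\theta}\le\frac\pi{2\sqrt V},\qquad
\frac{d\Theta_0}{d\theta}=\frac{\pi}{2|W|^2\sin\theta}\ge\frac\nu2 .
\end{equation}
Since $\Theta_0=N\pi/2$ at $\theta=\pi/2$, it follows that
\begin{equation}\label{psi}
\psi:=\frac{\nu\theta}2+\frac\pi4-\Theta_0\quad\text{is nonnegative and decreasing on }(0,\pi/2].
\end{equation}
Finally, we use two classical inequalities \cite[\S6.3 and \S7.3]{SzegoBook}. The first is $(dP/d\theta)^2+LP^2\le L$. The second states that the largest zero $\cos\theta$ of $P_m$ satisfies
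\begin{equation}\label{j0}
(m+\tfrac12)\theta<j_0=2.4048\ldots,
\end{equation}
where $j_0$ is the first positive zero of the Bessel function $J_0$.

\section{Solving the problem of the first Patterson extension}\label{sec3}
Let $K$ be the polynomial part of $1/Q$ at infinity, and put
\[J=K-\frac1Q,\qquad p=PK,\qquad F=KQ-1=QJ=O(z^{-n-2}).\]
Then $F(z)=\frac12\int_{-1}^1p(x)(z-x)^{-1}dx$, so $K$ is the Stieltjes polynomial. By the theorems of Szeg\H{o} and Monegato, the zeros $x_1>\dots>x_\nu$ of the odd polynomial $p$ lie in $(-1,1)$, those with even index are the zeros of $P$, and the Gauss-Kronrod weights $w_i$ are positive. Define
\[r=\frac Fp=O(z^{-3n-3}),\qquad S(z)=\frac{K\Qf-1}{p}=\frac12\log\frac{1+z}{1-z}+\frac12\sum_{i=1}^\nu\frac{w_i}{x_i-z}.\]
For $\pm\im z>0$ we have $S=r\pm\frac{i\pi}2$ and $\pm\im S>0$. Hence the zeros of $S$ in $\Dm$ are simple, and there is exactly one, $m_k$, in each interval $(x_k,x_{k-1})$, $1\le k\le\nu+1$, where $x_0=1$ and $x_{\nu+1}=-1$. Put
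\[M(z)=\prod_{k=1}^{\nu+1}(z-m_k),\qquad \lambda_k=\frac{\pi^2}{4S'(m_k)}>0,\qquad \omega(t)=\frac{2r(t)^2}{4r(t)^2+\pi^2}.\]

\begin{lemma}\label{doubling}
For every polynomial $f$ of degree at most $3\nu+1$,
\begin{equation}\label{double}
\int_{-1}^1f\,dx+\int_{|t|>1}f\omega\,dt=\sum_{i=1}^\nu\frac{w_i}2f(x_i)+\sum_{k=1}^{\nu+1}\lambda_kf(m_k).
\end{equation}
\end{lemma}
\begin{proof}
The function $\Phi=S+\pi^2/(4S)=2r-r^2/S$ is meromorphic in $\Dm$. It has residue $-w_i/2$ at $x_i$ and residue $\lambda_k$ at $m_k$, it grows logarithmically at $\pm1$, and $\im\Phi=\pi\omega$ on the cuts. Since $fr^2/S=O(z^{-2})$, the integral of $f\Phi/(2\pi i)$ over a large circle tends to that of $2fr/(2\pi i)$, which equals $\int_{-1}^1f\,dx-\sum w_if(x_i)$. The residue theorem in the slit disc gives \eqref{double}.
\end{proof}

The next four lemmas show that $\omega$ is a small enough perturbation. For $t>1$ put
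\[\chi=\frac1{r_0^2+\pi^2},\qquad h=\frac1{t^{\delta}P},\]
where $\delta=1$ for even $n$ and $\delta=0$ for odd $n$. As a function of $X$, $\chi$ is increasing. The factorization of $P$ shows that $h$ is decreasing and log-convex, with $h(0)=1$ and $-h'(0)=\frac14+\frac\delta{2L}\le0.275$.

\begin{lemma}\label{etalemma}
The function $\eta=K-2\Qf/(\Qf^2+\frac{\pi^2}4P^2)$ is analytic in $\Dm$, and
\begin{equation}\label{eta}
\eta(z)=z^\delta\int_0^\infty\frac{\chi(y)h(y)}{y-X}\,dy .
\end{equation}
\begin{enumerate}
\item[(a)] On $[0,1)$ we have $0\le\eta\le\bar\eta(V)$ and $0\le-d\eta/d\theta\le2\bar\eta(V)/\sin\theta$, where
\[\bar\eta(V)=\frac1{\pi^2}\int_0^\infty\frac{dy}{(1+y/4)(y+V)}=\frac{\log(4/V)}{\pi^2(1-V/4)}.\]
\item[(b)] At $V=0.1$, $0.6$, $0.88$ we have $\eta>0.264$, $0.147$, $0.124$, respectively.
\item[(c)] For $t>1$ we have $K\ge1$ and $J\ge-0.55\,tX/\pi^2$. If $X\ge0.16$, then $J\le0.454$.
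\end{enumerate}
\end{lemma}
\begin{proof}
In the upper half-plane $\im S_0>0$, so $Q+i\pi P=P(S_0+\frac{i\pi}2)$ does not vanish there, and
\begin{equation}\label{Jeta}
\eta=J-\frac1{Q+i\pi P}.
\end{equation}
Thus $\eta$ is analytic in $\Dm$, continuous up to each side of the cuts, and $O(1/z)$ at infinity. On the cuts $\im\eta=\pi\chi/P$. Cauchy's formula and parity give \eqref{eta}.

The first bound in (a) follows from $\chi h\le\pi^{-2}(1+y/4)^{-1}$. Differentiating \eqref{eta} gives $0\le-d\eta/d\theta\le2\bar\eta\cot\theta$ if $\delta=0$, and $0\le-d\eta/d\theta\le\bar\eta(\sin\theta+2\cos^2\theta/\sin\theta)$ if $\delta=1$. This proves (a).

Since $\log^2(1+y)\le0.65y$ for $y\ge0$, \eqref{r0} gives $r_0^2\le0.033\pi^2/X$. Hence
\[\eta(x)\ge\frac{\sqrt{1-V/20}}{\pi^2}\int_0^\infty\frac{ye^{-0.275y}\,dy}{(y+0.033)(y+V)} .\]
Partial fractions reduce the integral to exponential integrals. At the three points in (b) its values are $2.614\ldots$, $1.483\ldots$ and $1.253\ldots$, which proves (b).

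By \eqref{dr} and \eqref{eta},
\[K(1)=\eta(1)=2\int_0^\infty\frac{t^{1-\delta}P\,dr_0}{r_0^2+\pi^2}\ge1,\]
and $K$ increases on $[1,\infty)$. For $t>1$ we have $J=\re\eta+r_0\chi/P$, where
\[\re\eta=t^\delta\int_0^X\frac{(\chi h)(X+y)-(\chi h)(X-y)}y\,dy+t^\delta\int_X^\infty\frac{(\chi h)(X+y)}y\,dy .\]
The numerator in the first integral is at least $\chi(X)(h(X+y)-h(X-y))\ge-0.55y/\pi^2$, which gives the lower bound for $J$. The same numerator is at most $h(X)(\chi(X+y)-\chi(X-y))$. By \eqref{dr}, $X\chi'\le r_0\chi^2\le3\sqrt3/(16\pi^3)$. Since $\int_0^1y^{-1}\log\frac{1+y}{1-y}\,dy=\pi^2/4$, we obtain
\[J\le\frac{3\sqrt3}{64\pi}+\frac1{\pi^2}\log\Big(1+\frac4X\Big)+\frac{r_0}{r_0^2+\pi^2}.\]
For $X\ge0.16$ we have $r_0\le1.0743$ by \eqref{r0} and monotonicity, so the right side is less than $0.454$.
\end{proof}

\begin{lemma}\label{mass}
Let $d\mu=p(t)^3\omega(t)\,dX$ on $X>0$, and let $q(X)=\dfrac{X+0.16}{X+0.6}$. Then $\int q\,d\mu\le0.0348$.
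\end{lemma}
\begin{proof}
Since $p^3r^2=PQ(1+F)J^2$, we have
\[d\mu=\frac4{\pi^2}\beta J^2du,\qquad \beta=uPQ\,\frac{1+F}{1+4F^2/(\pi p)^2}.\]
We first show that $\beta\le0.82$. At $X=0.16$ we have $1.0238\le r_0\le1.0743$ and $P\le e^{0.04}$. For $X\ge0.16$, Lemma \ref{etalemma}(c) and the monotonicity of $Q$ give $F=QJ\le0.508$. Then \eqref{PQ} gives $\beta\le0.54\cdot1.508<0.82$. For $X\le0.16$, the increasing function $p=1/r_0+PJ$ is at most $1.45$, while \eqref{r0} gives $uPQ=uP^2r_0\le0.466$. Maximizing over $F$, we obtain
\[\beta\le0.466\cdot\tfrac12\Big(1+\sqrt{1+\pi^2p^2/4}\Big)<0.82 .\]

The even function $\eta^2$ is analytic in the half-plane $\im u>0$ and is $O(u^{-2})$ at infinity. Integrate it along the real $u$-axis against $q=1-0.44/(u^2+0.6)$ and take real parts. With $\eta_*$ denoting the value of $\eta$ at $V=0.6$, this gives
\[\int_0^\infty q(\re\eta)^2du=\int_0^\infty q(\im\eta)^2du-\frac{0.22\pi}{\sqrt{0.6}}\,\eta_*^2 .\]
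Moreover, $J^2\le\frac32(\re\eta)^2+3(r_0\chi/P)^2$ and
\[(\im\eta)^2+2\Big(\frac{r_0\chi}P\Big)^2=\frac{\pi^2+2r_0^2}{(\pi^2+r_0^2)^2P^2}\le\frac1{\pi^2P^2}.\]
For the lower bound $\widehat P=1+u^2/4+7u^4/640$ in \eqref{Pt}, partial fractions give
\[\int_0^\infty\frac{du}{\widehat P^2}<1.4231,\qquad \int_0^\infty\frac{du}{(u^2+0.6)\widehat P^2}>1.2365 .\]
Combining these facts with Lemma \ref{etalemma}(b), we find
\[\int q\,d\mu\le\frac{6\cdot0.82}{\pi^2}\Big(\frac{1.4231-0.44\cdot1.2365}{\pi^2}-\frac{0.22\pi\cdot0.147^2}{\sqrt{0.6}}\Big)<0.0348 .\qedhere\]
\end{proof}

On $(-1,1)$ put $Z=p\,(S+\frac{i\pi}2)=|Z|e^{i\Theta}$, where $\Theta\to0$ as $\theta\to0$, and let $A=\ell^{-1}d\Theta/d\theta$. Then $S=\frac\pi2\cot\Theta$, so $\Theta$ increases with $\theta$. It equals $i\pi$ at $x_i$ and $(k-\frac12)\pi$ at $m_k$, and
\begin{equation}\label{weights}
w_i=\frac{\pi\sin\theta(x_i)}{\ell A(x_i)},\qquad S'(m_k)=\frac{\pi\ell A(m_k)}{2\sin\theta(m_k)}.
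\end{equation}
We write $a_k=V(m_k)$ and $b_i=V(x_i)$, so that $a_1<b_1<\dots<a_N<b_N=L$.

\begin{lemma}\label{nodes}
We have $0.1<a_1<0.14$ and $0.88<b_1<1.1$, and the following lower bounds hold:
\[\begin{array}{c|cccc}
 &x=x_1&x=m_2&x=x_2&0\le x\le m_3\\ \hline
V&0.88&2.33&5&8\\
|Z|&1&0.866&0.924&0.947\\
A&2&1.97&1.97&1.84
\end{array}\]
Furthermore, for $2\le i\le N$ and $3\le k\le N$,
\begin{equation}\label{spacing}
\theta(x_i)\ge0.99\,\frac{(i-\frac12)\pi}\nu,\qquad |a_k-b_i|\ge0.65\,m_k\sqrt{a_k},\qquad \sum_{j=3}^N\frac1{a_j}\le0.268 .
\end{equation}
\end{lemma}
\begin{proof}
The definition of $\eta$ gives
\[K=\eta+\frac{2\Qf}{|W|^2},\qquad K\Qf-1=\cos2\Theta_0+\eta\Qf,\qquad \cos2\Theta_0=\frac{4S_0^2-\pi^2}{4S_0^2+\pi^2}.\]
We evaluate these at four points, using \eqref{Px}, \eqref{S0}, \eqref{W} and Lemma \ref{etalemma}:
\[\begin{array}{lll}
V=0.1:&S_0>1.23,&K\Qf-1>-0.24+0.31>0;\\
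V=0.14:&0<S_0<1.065,&K\Qf-1<-0.37+0.363<0;\\
V=0.88:&S_0>-0.109,&K>0.124-8\cdot0.109/(0.78\pi^2)>0;\\
V=1.1:&S_0<-0.206,&K<0.181-0.199<0.
\end{array}\]
This locates $a_1$ and $b_1$.

Next, $Z=KW-1=(W/\overline W)(1+\eta\overline W)$. Therefore
\begin{equation}\label{phase}
|Z|\ge1-\eta|W|,\qquad \Theta=\nu\theta+\frac\pi2-2\psi+\Delta,\qquad \Delta=\arg(1+\eta\overline W).
\end{equation}
At $x_2$ we have $\Theta_0=\pi$ and $\Delta=0$. At $m_2$ we have $K<0$ and $K\Qf=1$, so $\Qf<0$ and $\cos2\Theta_0>0$, which forces $\Theta_0>3\pi/4$. By \eqref{psi}, $\nu\theta(m_2)\ge\pi$ and $\nu\theta(x_2)\ge3\pi/2$. For fixed $y\in(0,2\pi]$, the quantity $L\sin^2(y/\nu)$ increases with $n$. The case $n=4$ thus gives $a_2\ge2.33$ and $b_2\ge5$.

For $V\ge2.33$, $5$, $8$, the bound $\eta|W|\le\bar\eta(V)(\pi/(2\sqrt V))^{1/2}$ is less than $0.134$, $0.0759$, $0.053$, respectively. Together with $Z(x_1)=-1$, this gives the row for $|Z|$. It also shows that $|\Delta|\le0.076$ on $[0,x_2]$, where $0\le\psi\le j_0-3\pi/4<0.049$ by \eqref{psi} and \eqref{j0}. Now \eqref{phase} yields, for $i\ge2$ and $k\ge3$,
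\begin{gather*}
\nu\theta(x_i)\ge(i-\tfrac12)\pi-0.076,\qquad \nu\theta(m_k)\ge(k-1)\pi-0.076,\\
\nu|\theta(m_k)-\theta(x_i)|\ge1.32 .
\end{gather*}
In particular $a_3\ge8$, and the first inequality in \eqref{spacing} holds (for $i=2$ it was shown above). For the second, put $\theta=\theta(m_k)$ and $\theta'=\theta(x_i)$. Then $|a_k-b_i|=L\sin(\theta+\theta')\sin|\theta-\theta'|$, where $\sin(\theta+\theta')\ge\sin\theta\cos\theta$ and $\ell\sin(1.32/\nu)\ge0.65$. For the third, the identity $\sum_{j=1}^n\sin^{-2}(j\pi/\nu)=2L/3$ gives
\[\sum_{j=3}^N\frac1{a_j}\le\Big(1-\frac{0.076}{2\pi}\Big)^{-2}\Big(\frac23-\frac4{\pi^2}\Big)<0.268 .\]

It remains to bound $A$. Differentiating $\Delta$, and using the Wronskian relation and \eqref{W}, we get
\[A\ge2-\frac{\pi}{2\ell|Z|^2}\Big(\frac{d(\eta P)}{d\theta}+\frac{\eta^2}{\sin\theta}\Big).\]
On $[x_2,1)$ we have $d(\eta P)/d\theta\le\eta\,dP/d\theta\le0$. Hence $A\ge2-\pi\bar\eta^2/(2\sqrt V|Z|^2)\ge1.97$ at $m_2$ and $x_2$. At $x_1$,
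\[-\sin\theta\,\frac{dP}{d\theta}=L\int_{x_1}^1P\,dx\ge\frac{b_1}2\Big(1-\frac{b_1}4\Big)>0.34>\bar\eta(0.88),\]
so $A(x_1)\ge2$. For $V\ge8$, Lemma \ref{etalemma}(a) and $(dP/d\theta)^2+LP^2\le L$ give $|d(\eta P)/d\theta|\le\ell\bar\eta\sqrt{1+4/V}$. Since $\bar\eta(8)<0.0703$, we obtain $A\ge1.84$.
\end{proof}

The function $R=pS/M$ is even and analytic in $\Dm$, has no zeros there, and is positive on $(-1,1)$. Put $\kappa=M/p$.

\begin{lemma}\label{kappa}
For $t>1$ and $0\le x\le x_1$,
\[R(x)^2\kappa(t)^2\le\frac{3.91\rho\,(X+a_1)^2}{V\,(X+0.4)},\]
where $\rho=1.047$ if $x=x_1$ and $\rho=1.44$ otherwise.
\end{lemma}
\begin{proof}
Let $\Omega(z)=R(z)\sqrt{1-z^2}$, which has a positive limit at infinity. For $t>1$ we have $\arg\Omega=-\varphi$, where $\varphi=\arctan(2r/\pi)$. Cauchy's formula gives
\[\log\Omega(x)=\log\Omega(\infty)-\frac1\pi\int_0^\infty\frac{\varphi\,dX}{X+V}.\]
We claim that $\Omega(x)^2\le\rho\,\Omega(x_i)^2$ for all $i$. Since $r=r_0J/K$, Lemma \ref{etalemma}(c) gives $\varphi\ge-1.1\,tXr_0/\pi^3$. By \eqref{dr} and \eqref{Pt}, $\int_0^\infty tr_0\,dX\le\frac12\int_0^\infty P^{-2}dX\le2$. As $b_i\ge b_1$, it follows that $\log(\Omega(x_1)/\Omega(x_i))\le2.2/\pi^4$. This proves the claim for $x=x_1$. For other $x$ we use $|\varphi|\le\frac\pi2|\sin\varphi|=\pi\sqrt{\omega/2}$ and $p\ge1$. The Cauchy-Schwarz inequality and Lemma \ref{mass} give
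\begin{align*}
\Big|\log\frac{\Omega(x)}{\Omega(x_i)}\Big|\le\int_0^\infty\frac{\sqrt{\omega/2}}{X+0.88}\,dX
&\le\Big(\frac{0.0348}2\int_0^\infty\frac{dX}{q(X)(X+0.88)^2}\Big)^{1/2}\\
&\le(0.0174\cdot1.889)^{1/2}<\tfrac12\log1.44 .
\end{align*}

The odd rational function $\kappa=S/R$ has residue $-w_i/(2R(x_i))$ at $x_i$, is $O(z)$ at infinity, and vanishes at $m_1$. Therefore
\[\kappa(t)=t(t^2-m_1^2)\sum_{i=1}^\nu\frac{w_i}{2R(x_i)(t^2-x_i^2)(m_1^2-x_i^2)}.\]
Extend $b_i$ and $A(x_i)$ to $i>N$ by symmetry. With \eqref{weights} and the claim, we obtain
\begin{equation}\label{Rk}
R(x)\kappa(t)\le\frac{\pi\sqrt\rho\,(X+a_1)}{2\sqrt V}\sum_{i=1}^\nu\frac{b_i}{(b_i-a_1)A(x_i)}\,\frac t{X+b_i}.
\end{equation}
We compare with the zeros of the Chebyshev polynomial $T_\nu$. Let $b_i^*=L\sin^2((i-\frac12)\pi/\nu)$. Then $b_1^*<0.617$, and $b_i\ge0.98b_i^*$ by Lemma \ref{nodes}. By the same lemma, the terms $i=1,\nu$ in \eqref{Rk} are at most $0.6t/(X+0.88)$, and the other terms are at most $0.6t/(X+b_i^*)$. Also
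\[\sum_{i=1}^\nu\frac t{X+b_i^*}=\frac{T_\nu'(t)}{LT_\nu(t)}=\frac{\nu\tanh\nu s}{\ell u},\qquad \nu s\le2.0125u .\]
Since $t\ge1$, the sum in \eqref{Rk} is at most $1.2H(u)$, where
\[H(u)=\frac{1.0063\tanh(2.0125u)}u-\frac1{u^2+0.617}+\frac1{u^2+0.88}.\]
The elementary function $(u^2+0.4)H(u)^2$ has maximum $1.095\ldots$, attained near $u=1$. The lemma follows because $1.1(0.6\pi)^2<3.91$.
\end{proof}

These lemmas lead to the solution of Problem \ref{prob}.

\begin{theorem}\label{main}
Let $n\ge1$, and let $p$ be the node polynomial of the Gauss-Kronrod rule with $\nu=2n+1$ nodes for the Legendre weight. Then
\begin{enumerate}
\item[(a)] exactly one monic polynomial $E$ of degree $2n+2$ satisfies \eqref{orth};
\item[(b)] the zeros of $E$ are simple, lie in $(-1,1)$, and strictly interlace with the zeros of $p$;
\item[(c)] the interpolatory rule on the $4n+3$ zeros of $pE$ is exact to degree $6n+5$, and all its weights are positive.
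\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $n\ge4$. For $0\le\tau\le1$ put
\[\mathcal{L}_\tau f=\int_{-1}^1f\,dx+(1-\tau)\int_{|t|>1}f\omega\,dt,\qquad \deg f\le3\nu+1 .\]
Call a monic polynomial $E$ of degree $\nu+1$ \emph{admissible} for $\tau$ if it has a zero $\xi_k$ in each interval $(x_k,x_{k-1})$ and $\mathcal{L}_\tau(pEg)=0$ whenever $\deg g\le\nu$. The interpolatory rule for $\mathcal{L}_\tau$ on the zeros of $pE$ is then exact to degree $3\nu+1$. We denote its weights by $\widetilde w(x_i)$ and $\widetilde w(\xi_k)$. Let $\mathcal{T}$ be the set of $\tau$ for which some admissible $E$ has only positive weights. By Lemma \ref{doubling}, $0\in\mathcal{T}$, with $E=M$.

There are five steps. Step 1 shows that $\mathcal{T}$ is open, Steps 2 and 3 give formulas and uniform bounds for the weights, Step 4 shows that $\mathcal{T}$ is closed, and Step 5 treats $n\le3$.

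\medskip\noindent Step 1: Let $\tau\in\mathcal{T}$. Suppose that $\deg D\le\nu$ and $\mathcal{L}_\tau(pDg)=0$ whenever $\deg g\le\nu$. Applying the rule gives $\sum_k\widetilde w(\xi_k)p(\xi_k)D(\xi_k)g(\xi_k)=0$ for all such $g$. So $D$ has $\nu+1$ zeros, and $D=0$. The linear system for $E$ is therefore nonsingular. Its solution is unique, hence even, and depends continuously on $\tau$. Thus $\mathcal{T}$ is open in $[0,1]$.

\medskip\noindent Step 2: Let $E$ be even and admissible for $\tau$. Put $y=E/M$, which is positive on $[1,\infty)$. For $-1<x<1$ define
\[C(x)=\tau\int_{|t|>1}\frac{pEM\omega}{t-x}\,dt=\tau\int\frac{y\kappa^2\,d\mu}{X+V(x)}\ge0,\qquad \varepsilon(x)=\frac{R(x)^2C(x)}{|Z(x)|^3}.\]
If $x$ is a zero of $pEM$, then $f(z)=(pEM)(z)/(z-x)$ is a polynomial of degree $3\nu+1$. We evaluate $\mathcal{L}_\tau f$ both by \eqref{double} and by the new rule. The choices $x=m_k$, $\xi_k$, $x_i$ give
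\begin{gather}
\lambda_k\,(pEM')(m_k)=C(m_k),\qquad \widetilde w(\xi_k)\,(pE'M)(\xi_k)=-C(\xi_k),\label{new}\\
\Big(\widetilde w(x_i)-\frac{w_i}2\Big)(p'EM)(x_i)=-C(x_i).\label{old0}
\end{gather}
The numbers $p(m_k)$, $M'(m_k)$, $p(\xi_k)$ and $E'(\xi_k)$ all have sign $(-1)^{k-1}$. If $\tau>0$, the first equation in \eqref{new} gives $E(m_k)>0$. Hence $(-1)^{k-1}(m_k-\xi_k)>0$ and $M(\xi_k)<0$, and the second equation shows that
\begin{equation}\label{newpos}
\xi_1<m_1,\qquad \widetilde w(\xi_k)>0,\quad k=1,\dots,\nu+1 .
\end{equation}
Since $(RM)(x_i)=-\frac12w_ip'(x_i)=Z(x_i)$, equation \eqref{old0} becomes
\begin{equation}\label{old}
\widetilde w(x_i)=\frac{w_i}2\Big(1+(-1)^i\,\frac{\varepsilon(x_i)}{y(x_i)}\Big).
\end{equation}
At $m_k$ we have $M'=pS'/R$ and $|Z|=\frac\pi2|p|$. By \eqref{new} and \eqref{weights}, the residue of $y$ at $m_k$ is
\begin{equation}\label{res}
\frac{E(m_k)}{M'(m_k)}=(-1)^{k-1}\frac{\varepsilon(m_k)\sin\theta(m_k)}{\ell A(m_k)}.
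\end{equation}

\medskip\noindent Step 3: We prove that, for $\tau\in\mathcal{T}$ and all $i$,
\begin{equation}\label{goal}
y(x_i)\ge0.226,\qquad \varepsilon(x_i)\le0.167 .
\end{equation}
By symmetry we may assume that $i\le N$.

Let $\zeta$ be the largest zero of $P_{3n+2}$, and let $f=P_{3n+2}^2/(z^2-\zeta^2)$. Then $\int_{-1}^1f\,dx=0$ and $f\ge0$ on the cuts, so $\mathcal{L}_\tau f\ge0$. If $\xi_1<\zeta$, the positive rule would give $\mathcal{L}_\tau f<0$. Hence $\xi_1\ge\zeta$, and \eqref{j0} yields
\begin{equation}\label{alpha}
\alpha:=V(\xi_1)\le j_0^2/9<0.643 .
\end{equation}
We separate this zero from the others by writing
\[y=\frac{X+\alpha}{X+a_1}\,Y(X),\qquad Y(X)=1+\sum_{k=2}^N\frac{\gamma_k}{X+a_k}.\]
By \eqref{res},
\begin{equation}\label{gamma}
\gamma_k=(-1)^{k-1}\,\frac{2m_k\sqrt{a_k}\,\varepsilon(m_k)}{A(m_k)}\cdot\frac{a_k-a_1}{a_k-\alpha}.
\end{equation}
Let $B=\sup_{X\ge0}Y(X)$, which is finite. For $X\ge0$,
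\[\frac{(X+0.643)(X+0.14)}{(X+0.4)(X+0.88)}\le q(X),\]
because clearing denominators reduces this to $0.057X^2-0.00302X+0.002308\ge0$. Lemmas \ref{mass} and \ref{kappa} now give, for $0\le x\le x_1$,
\begin{equation}\label{eps}
\varepsilon(x)\le\frac{3.91\rho B}{V|Z(x)|^3}\int\frac{(X+\alpha)(X+a_1)}{(X+0.4)(X+V)}\,d\mu\le\frac{0.1361\,\rho B}{V|Z(x)|^3}.
\end{equation}
Inserting \eqref{eps} in \eqref{gamma} and using Lemma \ref{nodes}, we obtain
\[-0.266B\le\gamma_2\le0,\qquad |\gamma_k|\le\frac{0.27\,m_kB}{\sqrt{a_k}},\quad k\ge3 .\]
By \eqref{spacing}, $\sum_{k\ge3}|\gamma_k|/a_k\le0.27\cdot0.268B/\sqrt8\le0.0256B$. Since $\gamma_2\le0$, it follows that $B\le1+0.0256B$, so $B\le1.03$.

For $i=1$, \eqref{eps} gives $\varepsilon(x_1)\le0.1361\cdot1.047\cdot1.03/0.88<0.167$. Moreover,
\[Y(-b_1)\ge1-\frac{0.274}{2.33-1.1}-\frac{8}{8-1.1}\cdot0.0264>0.746,\]
and therefore
\[y(x_1)\ge\frac{0.88-0.643}{0.88-0.1}\cdot0.746>0.226 .\]
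For $i\ge2$, \eqref{eps} gives $\varepsilon(x_i)<0.052$. The term $\gamma_2/(a_2-b_i)$ is now nonnegative, so \eqref{spacing} gives
\[Y(-b_i)\ge1-\frac{0.27\cdot1.03\cdot0.268}{0.65}>0.88 .\]
Hence $y(x_i)\ge0.88\,(5-0.643)/5>0.76$. This proves \eqref{goal}.

\medskip\noindent Step 4: Let $\tau_j\in\mathcal{T}$ tend to $\tau>0$. By \eqref{newpos}, the corresponding polynomials have their zeros in $[-m_1,m_1]$. A subsequence converges to an even monic polynomial $E$ that satisfies the orthogonality conditions for $\tau$. Its zeros lie in $[-m_1,m_1]$ and weakly interlace with those of $p$. By \eqref{goal}, $E(x_i)\neq0$, so $E$ is admissible.

By \eqref{old}, \eqref{goal} and continuity, $\widetilde w(x_i)>w_i/8$. By \eqref{newpos}, $\widetilde w(\xi_k)>0$. Thus $\tau\in\mathcal{T}$, and it follows that $\mathcal{T}=[0,1]$. The case $\tau=1$, together with Step 1, proves the theorem for $n\ge4$. Exactness extends from degree $3\nu+1=6n+4$ to degree $6n+5$ by symmetry.

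\medskip\noindent Step 5: For $n=1$ the Gauss-Kronrod rule is the $3$-point Gauss rule, so the results of Szeg\H{o} and Monegato apply. For $n=2$ we may take $p=x(3x^2-1)(7x^2-6)$, and \eqref{orth} is solved by
\[453934x^6-768495x^4+343980x^2-25683 .\]
For $n=3$ the extension is the $15$-point rule of Patterson \cite{Patterson}. The last two rules are shown in Table \ref{tab}. Both are positive and have interlacing nodes. Uniqueness follows as in Step 1.
\end{proof}

\begin{table}[ht]
\centering
\caption{Nonnegative nodes and their weights in the first Patterson extension for $n=2,3$. New nodes are starred.}\label{tab}
\medskip
{\small
\begin{tabular}{|l|cccccccc|}
\hline
$n=2$, node&0&$.305^*$&.577&$.790^*$&.926&$.988^*$&&\\
weight&.31&.29&.25&.18&.10&.03&&\\
\hline
$n=3$, node&0&$.223^*$&.434&$.621^*$&.775&$.888^*$&.960&$.994^*$\\
weight&.226&.219&.201&.172&.134&.093&.052&.017\\
\hline
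\end{tabular}}
\end{table}

\begin{corollary}
Let $n\ge4$. In the first Patterson extension, the ratio $\widetilde w(x_i)/w_i$ lies in $(\frac12,\frac78)$ at the Gauss nodes and in $(\frac18,\frac12)$ at the zeros of the Stieltjes polynomial. The largest node $\xi_1$ satisfies
\[0.1<n(n+1)(1-\xi_1^2)<0.643 .\]
\end{corollary}
\begin{proof}
Take $\tau=1$ in \eqref{newpos}, \eqref{old}, \eqref{goal} and \eqref{alpha}, and recall that $a_1>0.1$.
\end{proof}

\section{Existence of Patterson's polynomials at every level}\label{sec4}
Patterson's sequence starts from the midpoint rule, with node polynomial $p_1(x)=x$. It continues with $p_{k+1}=p_kE_k$, where $E_k$ has degree $2^k$ and solves \eqref{orth} for $p=p_k$. The process would break down if one of these linear systems were singular or if two nodes coincided. We exclude both possibilities by a $2$-adic argument. The $2$-adic study of the Legendre polynomials themselves goes back to Wahab \cite{Wahab}.

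\begin{theorem}\label{adic}
For every $k\ge1$ there is exactly one monic polynomial $E_k$ of degree $2^k$ such that
\[\int_{-1}^1p_k(x)E_k(x)x^j\,dx=0,\qquad 0\le j<2^k .\]
It has rational coefficients and is irreducible over $\mathbb{Q}$.
\end{theorem}
\begin{proof}
Let $v$ be the $2$-adic valuation on $\overline{\mathbb{Q}}_2$, with $v(2)=1$, and put $d=2^k$. We substitute $z=1+2/U$, so that $\log\frac{z+1}{z-1}=\log(1+U)$. For $\deg E\le d$ put
\[p_k^*(U)=U^{d-1}p_k(1+2/U),\qquad E^*(U)=U^dE(1+2/U).\]
The moments of $p_kE$ are the coefficients of the negative powers of $z$ in $p_kE\log\frac{z+1}{z-1}$. Hence the first $d$ moments vanish if and only if
\begin{equation}\label{coef}
\text{the coefficients of }U^{2d},\dots,U^{3d-1}\text{ in }p_k^*E^*\log(1+U)\text{ vanish.}
\end{equation}
We prove by induction that $p_k^*$ has degree $d-1$ and that all its zeros have valuation at least $2/d$. This holds for $p_1^*=U+2$.

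Let $\varpi^d=2$, put $U=\varpi T$, and work modulo $\varpi$ in $\mathbb{Z}_2[\varpi]$. By the induction hypothesis, a constant multiple of $p_k^*(\varpi T)$ has integral coefficients and is congruent to $T^{d-1}$. The coefficient of $T^j$ in $\frac d2\log(1+\varpi T)$ has valuation $k-1+j/d-v(j)$. If $v(j)=k+m$, this is at least $2^m-1-m\ge0$, and it is zero only for $j=d$ and $j=2d$. A constant multiple of $p_k^*\log(1+U)$ is therefore congruent to $T^{2d-1}(1+T^d)$.

Write $E^*(\varpi T)=\sum_{j=0}^de_jT^j$. Modulo $\varpi$, the equations \eqref{coef} become
\[e_1=\dots=e_{d-1}=0,\qquad e_d+e_0=0 .\]
The matrix of coefficients of $e_1,\dots,e_d$ is congruent to the identity, so it is invertible over $\mathbb{Z}_2[\varpi]$. The solution space is thus one-dimensional, and it is spanned by a polynomial congruent to $1+T^d$. Since $e_0\neq0$, the corresponding $E$ has degree exactly $d$. The original system has rational coefficients, so $E_k$ exists, is unique, and has rational coefficients.

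The congruence also shows that $E_k^*$ has degree $d$ and that all its zeros have valuation $1/d$. Each zero generates an extension of $\mathbb{Q}_2$ of degree at least $d$, so $E_k$ is irreducible. Finally, $p_{k+1}^*=p_k^*E_k^*$ has degree $2d-1$, and its zeros have valuation at least $2/(2d)$. This completes the induction.
\end{proof}

\begin{corollary}
For every $k\ge1$, the polynomial $p_{k+1}$ has $2^{k+1}-1$ distinct complex zeros, and the interpolatory rule on these zeros is exact to degree $3\cdot2^k-1$.
\end{corollary}
\begin{proof}
The factors $x,E_1,\dots,E_k$ are irreducible and have different degrees, so their product has simple zeros. Exactness to degree $3\cdot2^k-2$ follows from \eqref{orth}. By uniqueness each $E_j$ is even, and symmetry gives one more degree.
\end{proof}

\begin{remark}
Theorem \ref{adic} says nothing about the position of the zeros in the complex plane. Whether the rules with $2^k-1$ nodes are positive for all $k$ remains open.
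\end{remark}

\end{document}
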